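\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition-and-remark}[theorem]{Definition and Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ad-hoc}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\kk}{\mathbf k}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\sO}{\mathsf O}
\newcommand{\Ch}{\mathrm{Ch}}
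\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ksum}{\sideset{}{'}\sum_{\kk}}

\title[The $S$-transform of all orders and genera]
{Semi-multiplicative functions, and the $S$-transform of all orders and genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the group of multiplicative functions on partitioned permutations. Its convolution describes the product of two random variables which are free of all orders. Functional equations for this convolution were known in order one, through Voiculescu's $S$-transform, and in order two. We construct a transform which turns the convolution into addition in every order and every genus, and we give closed formulas, with finitely many terms, for the transform and for its inverse.

The transform is the action of a semi-multiplicative function built from the characters of the symmetric groups. By deforming this function with Jack characters, we show that the genus zero formulas also give the fluctuations of all orders for products of invariant real or quaternionic random matrices.
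\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative functions on partitioned permutations.}

$\ $

\noindent
Freeness of all orders was introduced by Collins, Mingo, \'Sniady and Speicher \cite{CMSS} to describe the joint fluctuations of independent unitarily invariant random matrices. In this theory the distribution of a variable $a$ is a family of numbers $\varphi^a_{k_1,\ldots,k_n}$. They are modelled on the limits of $N^{n-2}$ times the classical cumulant of $\Tr A^{k_1},\ldots,\Tr A^{k_n}$, for an $N\times N$ matrix $A$, and $n$ is called the {\em order}. Such a family is viewed as a multiplicative function on partitioned permutations. These functions have a convolution $*$, under which those with $f_1=1$ form a commutative group $\cG_0$. The free cumulants $\kappa^a$ are defined by $\varphi^a=\kappa^a*\zeta$, where $\zeta$ is the distribution of the unit. For $a,b$ free of all orders one has \cite[Section 7]{CMSS}
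\begin{equation}\label{eq:sumprod}
\kappa^{a+b}=\kappa^a+\kappa^b,\qquad \kappa^{ab}=\kappa^a*\kappa^b .
\end{equation}

To compute with (\ref{eq:sumprod}) one needs equations between generating series. For the sum, these were found in \cite{CMSS} in order two, and in all orders by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS}. For the product, order one is handled by the $S$-transform of Voiculescu \cite{Vo}; see \cite{NS,MN} for its relation to multiplicative functions. Order two was recently obtained by Arizmendi, Lionni and Sigarreta \cite{ALS}, and covariance formulas for products of random matrices appear in \cite{GS}. To our knowledge, the following problem was open for every order $n\geq 3$:
\begin{equation}\label{eq:problem}
\left\{\begin{array}{l}
\mbox{Find an $S$-transform of all orders, that is, explicit}\\
\mbox{functional equations which turn $*$ into addition.}
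\end{array}\right.
\end{equation}
The present paper solves (\ref{eq:problem}), together with its extension to higher genus.

\subsection{The $S$-transform of all orders.}

$\ $

\noindent
For $f\in\cG_0$ put
\[
M_{0,n}(x_1,\ldots,x_n)=\sum_{k_1,\ldots,k_n\geq1}f_{k_1,\ldots,k_n}x_1^{k_1}\cdots x_n^{k_n}.
\]
Write $m=M_{0,1}$, and let $\chi$ be the inverse of $m$ under composition. The transform of $f$ is a sequence of symmetric power series $L_{0,n}(y_1,\ldots,y_n)$, starting with
\begin{equation}\label{eq:L01}
L_{0,1}(y)=\log\frac{y}{\chi(y)} .
\end{equation}
For $f=\kappa^a$ this is $-\log S_a(y)$. To describe the other terms, set
\begin{equation}\label{eq:tildes}
\widetilde M_{0,2}=M_{0,2}+\frac{x_1x_2}{(x_1-x_2)^2},\qquad
\widetilde L_{0,2}=L_{0,2}+\frac1{(y_1-y_2)^2},
\end{equation}
and let the tilde have no effect for $n\geq3$. By a {\em hypergraph} on $[n]=\{1,\ldots,n\}$ we mean a set $\Gamma$ of subsets of $[n]$, each with at least two elements. A connected hypergraph has $\sum_{J\in\Gamma}(|J|-1)\geq n-1$, and is called a {\em hypertree} when equality holds. Let $d_i$ be the number of $J\in\Gamma$ which contain $i$. Then, for $n\geq2$ and with sums over the hypertrees on $[n]$, we have
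\begin{align}
\widetilde L_{0,n}(y)&=\sum_\Gamma\prod_{i=1}^n(-\partial_{y_i})^{d_i-1}
\Bigl[\,\prod_{i=1}^n\frac{\chi'(y_i)}{\chi(y_i)}\prod_{J\in\Gamma}\widetilde M_{0,|J|}\bigl(\chi(y_j):j\in J\bigr)\Bigr],\label{eq:tree}\\
\widetilde M_{0,n}(x)&=\sum_\Gamma\prod_{i=1}^n(x_i\partial_{x_i})^{d_i-1}
\Bigl[\,\prod_{i=1}^n x_im'(x_i)\prod_{J\in\Gamma}\widetilde L_{0,|J|}\bigl(m(x_j):j\in J\bigr)\Bigr].\label{eq:treeinv}
\end{align}
The reader may take (\ref{eq:tree}) as the definition of $L_{0,n}$. We prove (Corollary \ref{cor:genus0}) that it gives a power series, that (\ref{eq:treeinv}) is its inverse, and that
\begin{equation}\label{eq:additive}
L_{0,n}^{f*h}=L_{0,n}^f+L_{0,n}^h,\qquad\forall\, n\geq1\mbox{ and }f,h\in\cG_0 .
\end{equation}
For $n\geq2$ it makes no difference whether one starts from moments or from free cumulants: $\varphi^a$ and $\kappa^a$ have the same $L_{0,n}$.

\subsection{Higher genus.}

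$\ $

\noindent
The corrections in powers of $\hbar=1/N$ are governed by the extended convolution $\circledast$ of \cite{BCGLS}, which reduces to $*$ at $\hbar=0$. Our main result, made of Theorems \ref{thm:iso} and \ref{thm:main}, is proved at this level. It provides series $L_{g,n}$, for every genus $g$ and order $n$, which are additive under $\circledast$. Each of them is a finite sum, over connected hypergraphs, of explicit differential expressions in the series $M_{g',n'}$, and conversely.

\subsection{Semi-multiplicative functions, and real or quaternionic matrices.}

$\ $

\noindent
The plan of the proof has a parallel in the work of Celestino, Ebrahimi-Fard, Nica, Perales and Witzman \cite{CENPW} on non-crossing partitions. They enlarge the group of multiplicative functions by keeping only the factorization over the blocks of the larger partition. The resulting {\em semi-multiplicative} functions still act on families of cumulants. Conjugation by a one-parameter family of them carries the formula for a product of free variables from one brand of cumulants to the others.

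We use semi-multiplicative functions on all set partitions, with polynomial values. The cumulants of Jack characters provide a one-parameter family $\rho^{(\alpha)}$ of such functions. The action of $\rho^{(1)}$ conjugates $\circledast$ into addition, and its factorization over blocks is what allows us to compute it in closed form. The action of $\rho^{(2/\beta)}$ linearizes the product of invariant random matrices with Dyson index $\beta=1,2,4$. By a theorem of \'Sniady \cite{Sn19}, all these actions agree at $\hbar=0$. Hence (\ref{eq:L01})--(\ref{eq:additive}), once proved for $\beta=2$, apply to $\beta=1,4$ as well (Theorem \ref{thm:matrices}). In order two these cases fall under real and quaternionic second order freeness \cite{Re1,MP,Re2}. For $\beta=1,4$ we obtain closed formulas in genus zero only.

\subsection{Relations with the $x$--$y$ swap.}

$\ $

\noindent
Our formulas have the shape of the $x$--$y$ swap of topological recursion \cite{ABDKS1,Ho1}, written for the pair $(\log x,y)$, including the Bernoulli corrections known in that setting \cite{Ho2}. The shape of these formulas, and the Lagrange inversion step which produces it, are therefore due to that literature. So is the special case of the functions with $L_{g,n}=0$ for all $n\geq2$, which count weighted Hurwitz numbers. For those, the inverse formula is a version of the one in \cite{BDKS}. Convolution with them corresponds to the symplectic duality of \cite{ABDKS3}, written there as a shift of the one-point function between two swaps. What is new here is that the convolution of two {\em arbitrary} multiplicative functions becomes addition of all the $n$-point functions. No result on topological recursion is used in the proofs.

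\subsection{Organization of the paper.}

$\ $

\noindent
After the background in Section 2, the paper has three parts.

$\bullet$ Section 3 sets up the action of semi-multiplicative functions, and Section 4 uses it to define the transform and to prove its additivity.

$\bullet$ Section 5 describes the action of $\rho^{(1)}$ by an operator in one variable. From this we derive the closed formulas in Section 6.

$\bullet$ Section 7 applies the results to free variables and to random matrices.

\section{Background and notation}

\subsection{Families and their convolution.}

\begin{notation}\label{not:families}
$1^o$ We write $\cP(I)$ for the lattice of partitions of a finite set $I$, and $\cP(n)$ for $\cP([n])$. The maximum of $\cP(n)$ is $1_n$, and $\#V$ is the number of blocks of $V$.

$2^o$ For a tuple $\kk=(k_1,\ldots,k_n)$ of positive integers we put $|\kk|=k_1+\cdots+k_n$ and $\|\kk\|=|\kk|+n-2$. Its restriction to $B\subseteq[n]$ is $\kk_B$. We abbreviate
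\[
\ksum\ :=\ \sum_{n\geq1}\frac1{n!}\sum_{k_1,\ldots,k_n\geq1}\frac1{k_1\cdots k_n}.
\]

$3^o$ A {\em family} is a collection $f=(f_\kk)$ which is symmetric in the entries of $\kk$. Unless stated otherwise $f_\kk\in\bC[[\hbar]]$, and we write $f_\kk=\sum_g\hbar^{2g}f_\kk^{[g]}$ with $g\in\{0,\frac12,1,\ldots\}$. The family $\delta$ has $\delta_1=1$ and all other entries $0$. The family $\zeta$ has $\zeta_\kk=1$ for $n=1$ and $\zeta_\kk=0$ for $n\geq2$. We put
\[
\fM=\{f\mid f_1^{[0]}=0\},\qquad \cG=\delta+\fM ,
\]
and $\cG_0\subseteq\cG$ consists of the families which do not depend on $\hbar$.
\end{notation}

\begin{definition-and-remark}\label{def:conv}
A {\em partitioned permutation} of $[d]$ is a pair $(V,\pi)\in\cP(d)\times S_d$ such that every block of $V$ is a union of cycles of $\pi$. If $\kk(B)$ lists the lengths of the cycles inside $B$, we put
\[
|(V,\pi)|=\sum_{B\in V}\|\kk(B)\|,\qquad f(V,\pi)=\prod_{B\in V}f_{\kk(B)} .
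\]
This identifies families with the multiplicative functions of \cite{CMSS}. For $\tau\in S_d$ with cycle lengths $\kk$, let
\begin{equation}\label{eq:conv}
(f\circledast h)_\kk=\sum_{\pi\sigma=\tau,\ V\vee W=1_d}
\hbar^{|(V,\pi)|+|(W,\sigma)|-\|\kk\|}f(V,\pi)\,h(W,\sigma).
\end{equation}
The exponents are non-negative \cite[Lemma 4.7]{CMSS}. At $\hbar=0$ one gets the convolution $*$ of \cite{CMSS}. In general (\ref{eq:conv}) is the extended convolution of \cite{BCGLS}, with the factor $\hbar^{\|\kk\|}$ taken out of each entry.

To $f$ we associate the class functions
\[
F_f(\pi)=\sum_V\hbar^{|(V,\pi)|}f(V,\pi),\qquad \pi\in S_d,\ d\geq1.
\]
By induction on the number of cycles, every sequence of class functions arises in this way from a unique family, once $\hbar$ is inverted. Sorting pairs $(V,W)$ according to $V\vee W$ gives
\begin{equation}\label{eq:classconv}
F_{f\circledast h}(\tau)=\sum_{\pi\sigma=\tau}F_f(\pi)F_h(\sigma).
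\end{equation}
\end{definition-and-remark}

\begin{notation-and-remark}\label{not:Z}
Let $\Lambda=\bC[p_1,p_2,\ldots]$ be the algebra of symmetric functions. We write $p_\kk=p_{k_1}\cdots p_{k_n}$, and $p_\pi=p_\kk$ when $\pi$ has cycle lengths $\kk$. As in \cite{BCGLS}, we encode a family by
\begin{equation}\label{eq:Z}
Z_f=\exp\Bigl(\ksum\hbar^{\|\kk\|}f_\kk\,p_\kk\Bigr)
=1+\sum_{d\geq1}\frac1{d!}\sum_{\pi\in S_d}F_f(\pi)p_\pi ,
\end{equation}
where the second equality is the exponential formula. Note that $Z_{f+h}=Z_fZ_h$ and $Z_\delta=e^{p_1}$.

We give $p_k$ the {\em weight} $k+1$, so that $p_\kk$ has weight $\|\kk\|+2$. Let $\Lambda_j$ be the finite dimensional space of polynomials of weight at most $j$ with no constant term. Then $f\mapsto\log Z_f$ is a bijection
\begin{equation}\label{eq:Mdescr}
\fM\longrightarrow\Bigl\{\sum_{j\geq1}\hbar^jE_j\ \Big|\ E_j\in\Lambda_{j+2}\Bigr\}.
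\end{equation}
\end{notation-and-remark}

\subsection{Jack characters.}

\begin{notation}\label{not:jack}
Fix $\alpha>0$. For a Young diagram $\lambda$ with $d$ boxes, let $J_\lambda=\sum_{\mu\vdash d}\theta_\mu(\lambda)p_\mu$ be the Jack polynomial, normalized by $\theta_{1^d}(\lambda)=1$. These polynomials form a basis of $\Lambda$ \cite[VI.10]{Mac}. If $\mu\vdash d$ has $\ell$ parts and $C_\mu\subseteq S_d$ is its conjugacy class, we put
\[
\vartheta_\lambda(\mu)=\alpha^{-(d-\ell)/2}\,\theta_\mu(\lambda)/|C_\mu| .
\]
For $\alpha=1$ this is the irreducible character of $S_d$ divided by its dimension $\dim\lambda$. The {\em Jack character} is
\[
\Ch_\kk(\lambda)=d(d-1)\cdots(d-|\kk|+1)\,\vartheta_\lambda(\kk,1^{d-|\kk|}),
\]
with value $0$ if $d<|\kk|$. The box in row $i$ and column $j$ has content $c=\alpha^{1/2}j-\alpha^{-1/2}i$. For $H\in\Lambda$, we write $H(\lambda)$ for the value of $H$ at
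\begin{equation}\label{eq:Pk}
p_k=\sum_{\square\in\lambda}\Bigl(\bigl(c(\square)+\tfrac12\bigr)^k-\bigl(c(\square)-\tfrac12\bigr)^k\Bigr).
\end{equation}
\end{notation}

Viewing characters as polynomial functions of $\lambda$ is an idea of Kerov and Olshanski \cite{KO}. We will use the following result.

\begin{theorem}[\'Sniady]\label{thm:sniady}
There is a family of polynomials $\rho_\kk\in\mathbb Q[\gamma,p_1,p_2,\ldots]$ such that, for every $\alpha>0$ and with $\gamma=\alpha^{-1/2}-\alpha^{1/2}$, one has
\begin{equation}\label{eq:sniady}
\Ch_{k_1,\ldots,k_n}(\lambda)=\sum_{W\in\cP(n)}\prod_{B\in W}\rho_{\kk_B}(\lambda),\qquad\forall\,\lambda .
\end{equation}
If $\gamma$ is given weight $1$, then $\rho_\kk$ has weight at most $|\kk|-n+2$.
\end{theorem}

This is the approximate factorization property, the second main result of \cite{Sn19}, applied to $\Ch_{k_1},\ldots,\Ch_{k_n}$. The case $\alpha=1$ goes back to \cite{Sn06}. The statement in \cite{Sn19} uses the generators $k\sum_\square c(\square)^{k-1}$, of weight $k+1$. They differ from (\ref{eq:Pk}) by rational linear combinations of generators of lower weight, so the two filtrations coincide.

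\section{The action of semi-multiplicative functions on $\fM$}

\begin{definition-and-remark}\label{def:semi}
Let $\rho=(\rho_\kk)$ be a family with entries in $\Lambda$.

$1^o$ For $\kk$ of length $n$ and $V\leq U$ in $\cP(n)$, we put
\[
\rho_\kk(V,U)=\sum_{W\in\cP(n),\ V\vee W=U}\ \prod_{B\in W}\rho_{\kk_B}.
\]
Such a $W$ is chosen independently inside each block of $U$. Hence
\begin{equation}\label{eq:semi}
\rho_\kk(V,U)=\prod_{C\in U}\rho_{\kk_C}(V_C,1_{|C|}),
\end{equation}
where $V_C$ is the restriction of $V$ to $C$. This is the semi-multiplicativity condition of \cite{CENPW}, now on the lattices $\cP(n)$. No further factorization of the values $\rho_\kk(V,1_n)$ is required.

$2^o$ Let $U_\rho:\Lambda\to\Lambda$ be the linear map given by
\[
U_\rho1=1,\qquad U_\rho\,p_\kk=\sum_{W\in\cP(n)}\prod_{B\in W}\rho_{\kk_B}.
\]
We extend it to $\Lambda[[\hbar]]$ coefficientwise. We call $\rho$ {\em admissible} when $U_\rho$ is injective and $\rho_\kk\in\Lambda_{|\kk|-n+2}$ for every $\kk$. The component of $\rho_\kk$ of weight exactly $|\kk|-n+2$ is then called its {\em leading part}.
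\end{definition-and-remark}

\begin{proposition}\label{prop:action}
Let $\rho$ be admissible.

$1^o$ For every $f\in\fM$ there is a unique $f\cdot\rho\in\fM$ such that $U_\rho Z_f=Z_{f\cdot\rho}$.

$2^o$ The map $f\mapsto f\cdot\rho$ is a bijection of $\fM$.

$3^o$ The value of $f\cdot\rho$ at $\hbar=0$ depends only on the value of $f$ at $\hbar=0$ and on the leading parts of the $\rho_\kk$.
\end{proposition}

\begin{proof}
For $V\in\cP(n)$ write $f_\kk(V)=\prod_{B\in V}\hbar^{\|\kk_B\|}f_{\kk_B}$. Since $f\in\fM$, this has order at least $|\kk|/2$ in $\hbar$, so the sums below converge in $\Lambda[[\hbar]]$. We have $Z_f=1+\sum'_\kk\sum_Vf_\kk(V)p_\kk$. Apply $U_\rho$ and, as in the classical argument of Leonov and Shiryaev, sort the pairs $(V,W)$ by $U=V\vee W$:
\[
U_\rho Z_f=1+\ksum\ \sum_{U\in\cP(n)}\ \sum_{V\leq U}f_\kk(V)\rho_\kk(V,U).
\]
By (\ref{eq:semi}), the innermost sum factors over the blocks of $U$. The exponential formula then gives
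\begin{equation}\label{eq:action}
\log U_\rho Z_f=\ksum\ \sum_{V\in\cP(n)}f_\kk(V)\,\rho_\kk(V,1_n).
\end{equation}

Consider a term $\hbar^jp_{\kk'}$ contributed to (\ref{eq:action}) by a pair with $V\vee W=1_n$, and let $w$ be the weight of $p_{\kk'}$. We have $j\geq1$ and
\[
j\geq|\kk|+n-2\#V,\qquad w\leq|\kk|-n+2\#W,\qquad \#V+\#W\leq n+1 .
\]
The last inequality holds because the blocks of $V$ and of $W$ are the vertices of a connected graph with $n$ edges. It follows that $w\leq j+2$, which proves $1^o$ in view of (\ref{eq:Mdescr}). The value of $f\cdot\rho$ at $\hbar=0$ is read from the terms with $w=j+2$. For such terms all three inequalities are equalities, and this proves $3^o$.

For $2^o$, note that $U_\rho$ maps every $\Lambda_j$ injectively into itself, hence onto itself. Write $\log Z_f=\sum_j\hbar^jE_j$. The coefficient of $\hbar^j$ in $\log U_\rho Z_f$ is $U_\rho E_j$ plus a term which depends only on $E_1,\ldots,E_{j-1}$. That term belongs to $\Lambda_{j+2}$, by $1^o$. So for any prescribed $f\cdot\rho\in\fM$ one can solve for $E_1,E_2,\ldots$ in turn, in exactly one way.
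\end{proof}

\begin{lemma}\label{lem:admissible}
Let $\rho^{(\alpha)}$ be the family from Theorem \ref{thm:sniady}, evaluated at $\gamma=\alpha^{-1/2}-\alpha^{1/2}$. It is admissible, and its leading parts do not depend on $\alpha$.
\end{lemma}

\begin{proof}
Taking the empty diagram in (\ref{eq:sniady}) shows, by induction on $n$, that $\rho^{(\alpha)}_\kk$ has no constant term. The weight bound is part of Theorem \ref{thm:sniady}, and monomials which contain $\gamma$ cannot contribute to the leading part.

Finally, $(U_{\rho^{(\alpha)}}p_\mu)(\lambda)=\Ch_\mu(\lambda)$. The matrix of these numbers is block triangular with respect to the sizes of $\mu$ and $\lambda$. Its diagonal blocks are invertible because the $J_\lambda$ form a basis. Hence $U_{\rho^{(\alpha)}}$ is injective.
\end{proof}

\section{The action of $\rho^{(\alpha)}$ conjugates convolution into addition}

\begin{definition-and-remark}\label{def:hat}
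For a family $f$ and a diagram $\lambda$ with $d$ boxes, put
\[
\widehat f(\lambda)=\sum_{\pi\in S_d}F_f(\pi)\vartheta_\lambda(\pi).
\]
The matrix $(\vartheta_\lambda(\mu))_{\lambda,\mu\vdash d}$ is invertible. So there is a unique family $f\circledast_\alpha h$ whose associated function is $\widehat f\,\widehat h$. Its entry at $\kk$ is a polynomial in the $f_{\kk'},h_{\kk'}$ with $|\kk'|\leq|\kk|$, with coefficients which a priori lie in $\bC[\hbar,\hbar^{-1}]$.

When $\alpha=1$, the number $\widehat f(\lambda)$ is the scalar by which the central element $\sum_\pi F_f(\pi)\pi$ acts in the representation $\lambda$. Thus (\ref{eq:classconv}) says that $\circledast_1=\circledast$.
\end{definition-and-remark}

\begin{definition}\label{def:L}
For $f\in\cG$ we put $\cL_\alpha f=(f-\delta)\cdot\rho^{(\alpha)}\in\fM$. We abbreviate $\cL=\cL_1$ and $U_\alpha=U_{\rho^{(\alpha)}}$.
\end{definition}

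\begin{theorem}\label{thm:iso}
$1^o$ For every $\alpha>0$, the set $\cG$ is a group under $\circledast_\alpha$, and $\cL_\alpha$ is an isomorphism from $(\cG,\circledast_\alpha)$ onto $(\fM,+)$.

$2^o$ Modulo $\hbar$, the map $\cL_\alpha$ induces a bijection which does not depend on $\alpha$. Consequently $f\circledast_\alpha h\equiv f\circledast h$ modulo $\hbar$, for all $f,h\in\cG$.
\end{theorem}

\begin{proof}
$1^o$ For $\lambda\vdash d$, let $\eta_\lambda$ be the linear functional which sends $p_\mu$ to $d!\,\vartheta_\lambda(\mu)$ if $\mu\vdash d$, and to $0$ otherwise. The definition of Jack characters says that $\eta_\lambda(e^{p_1}p_\kk)=\Ch_\kk(\lambda)$. Hence
\begin{equation}\label{eq:eta}
\eta_\lambda(e^{p_1}H)=(U_\alpha H)(\lambda),\qquad\forall\,H\in\Lambda .
\end{equation}
By (\ref{eq:Z}) we have $\widehat f(\lambda)=\eta_\lambda(Z_f)$. Since $Z_f=e^{p_1}Z_{f-\delta}$, we obtain
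\begin{equation}\label{eq:hatZ}
\widehat f(\lambda)=Z_{\cL_\alpha f}(\lambda),\qquad\forall\,f\in\cG .
\end{equation}
Now $\cL_\alpha:\cG\to\fM$ is bijective, by Proposition \ref{prop:action} and Lemma \ref{lem:admissible}. Given $f,h\in\cG$, let $e\in\cG$ be such that $\cL_\alpha e=\cL_\alpha f+\cL_\alpha h$. Then (\ref{eq:hatZ}) gives $\widehat e=\widehat f\,\widehat h$, that is, $e=f\circledast_\alpha h$.

$2^o$ By Proposition \ref{prop:action}.3 and Lemma \ref{lem:admissible}, the induced map is well defined and independent of $\alpha$. It is surjective because $\cL_\alpha$ is. For injectivity, take $f\neq h$ in $\cG_0$, and let $j$ be minimal such that the coefficients $E_j,E_j'$ of $\hbar^j$ in $\log Z_{f-\delta}$ and $\log Z_{h-\delta}$ differ. Then $E_j-E_j'$ is homogeneous of weight $j+2$. The coefficients of $\hbar^j$ in $\log Z_{\cL_\alpha f}$ and $\log Z_{\cL_\alpha h}$ differ by $U_\alpha(E_j-E_j')$. This does not lie in $\Lambda_{j+1}=U_\alpha\Lambda_{j+1}$, so $\cL_\alpha f$ and $\cL_\alpha h$ differ at $\hbar=0$. The last assertion now follows from $1^o$.
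\end{proof}

\begin{corollary}\label{cor:poly}
The polynomial which gives $(f\circledast_\alpha h)_\kk$ has no negative powers of $\hbar$, and its value at $\hbar=0$ is $(f*h)_\kk$.
\end{corollary}

\begin{proof}
It suffices to check this when $f,h$ are families of complex numbers. If $f_1=h_1=1$, it is contained in Theorem \ref{thm:iso}. The dilation $f_\kk\mapsto t^{|\kk|}f_\kk$ multiplies $\widehat f(\lambda)$ by $t^{|\lambda|}$, hence multiplies $(f\circledast_\alpha h)_\kk$ by $t^{|\kk|}$. The same holds for $h$. This extends the claim to $f_1h_1\neq0$, and the general case follows by continuity.
\end{proof}

\section{The action of $\rho^{(1)}$, one variable at a time}

\noindent
In Sections 5 and 6 we take $\alpha=1$.

\subsection{Kernels and their connected parts.}

\begin{notation}\label{not:series}
$1^o$ We use independent variables $z_i,\bar z_i,x_i,y_i,u_i,v_i$. We give degree $1$ to $\hbar,z_i,\bar z_i,x_i,y_i$, degree $-1$ to $u_i$ and degree $0$ to $v_i$. A {\em series} is a formal sum of homogeneous components whose degrees are bounded below. Each component is a Laurent series in $\hbar$, with coefficients which are rational in $z,\bar z,x,y$ and are Laurent polynomials in $u,v$. Series form a ring. A series can be exponentiated if it has no components of negative degree and its component of degree $0$ is $O(\hbar)$. Square brackets denote extraction of coefficients.

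$2^o$ For $H\in\Lambda[[\hbar]]$ and $\emptyset\neq I\subseteq[n]$, we define the {\em kernel}
\[
K_I[H]=\det\Bigl(\frac1{z_i-\bar z_j}\Bigr)_{i,j\in I}\cdot
H\Big|_{p_k=\hbar^{-k}\sum_{i\in I}(z_i^k-\bar z_i^k)} .
\]
The connected parts $K^c_I[H]$ are determined by $K_I=\sum_{V\in\cP(I)}\prod_{B\in V}K^c_B$.

$3^o$ Put $\ee_i=z_i-\bar z_i$. For a family $h$ and $\emptyset\neq J\subseteq[n]$, let
\begin{equation}\label{eq:eJ}
e^h_J=\sum_{r\geq|J|}\frac{\hbar^{r-2}}{r!}\sum_{\substack{i:[r]\to J\\ \mathrm{onto}}}\
\sum_{k_1,\ldots,k_r\geq1}h_{k_1,\ldots,k_r}\prod_{s=1}^r\frac{z_{i(s)}^{k_s}-\bar z_{i(s)}^{k_s}}{k_s}.
\end{equation}
We write $e_i^h$ for $e^h_{\{i\}}$. We set $q^h_J=\exp(e^h_J)-1$ when $|J|\geq3$, and
\[
q^h_{\{i,j\}}=\Bigl(1+\frac{\ee_i\ee_j}{(z_i-\bar z_j)(\bar z_i-z_j)}\Bigr)\exp(e^h_{\{i,j\}})-1 .
\]
\end{notation}

\begin{lemma}\label{lem:connected}
Let $h\in\fM$. Then
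\begin{equation}\label{eq:hyper}
K^c_{[n]}[Z_h]=\prod_{i=1}^n\frac{\exp(e^h_i)}{\ee_i}\ \sum_\Gamma\prod_{J\in\Gamma}q^h_J ,
\end{equation}
where $\Gamma$ runs over the connected hypergraphs on $[n]$ (for $n=1$, only the empty one). The series $R^h_n:=K^c_{[n]}[Z_h]-\delta_{n,1}/\ee_1$ has no pole along any $z_i=\bar z_i$, and
\begin{equation}\label{eq:diag}
R^h_n(z,z)=\hbar^{n-2}\sum_{k_1,\ldots,k_n\geq1}h_\kk\prod_{i=1}^nz_i^{k_i-1}+\frac{\delta_{n,2}}{(z_1-z_2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's determinant formula can be written as
\[
\det\Bigl(\frac1{z_i-\bar z_j}\Bigr)=\prod_i\frac1{\ee_i}\prod_{i<j}\Bigl(1+\frac{\ee_i\ee_j}{(z_i-\bar z_j)(\bar z_i-z_j)}\Bigr),
\]
and the substitution in $Z_h$ gives $\exp(\sum_{\emptyset\neq J\subseteq I}e^h_J)$. Therefore
\[
K_I[Z_h]=\prod_{i\in I}\frac{\exp(e^h_i)}{\ee_i}\prod_{J\subseteq I,\ |J|\geq2}(1+q^h_J).
\]
Expanding the last product and sorting the hypergraphs by their connected components gives (\ref{eq:hyper}).

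Both $e^h_J$ and $q^h_J$ are divisible by $\prod_{i\in J}\ee_i$, which proves the absence of poles. For $n\geq2$, the term indexed by $\Gamma$ vanishes at $\bar z=z$ as soon as some $i$ lies in two members of $\Gamma$. So only $\Gamma=\{[n]\}$ survives. For every $n\geq1$, only the terms with $r=n$ survive in $e^h_{[n]}/\prod_i\ee_i$. This gives (\ref{eq:diag}).
\end{proof}

\subsection{Replacing powers by falling factorials.}

\begin{notation-and-remark}\label{not:T}
Expand $e^{-tz}(1+\hbar t)^{z/\hbar-1/2}$ in powers of $\hbar$. Its coefficients are polynomials in $z$ and $t$. Replacing each $z^at^b$ by $z^a\partial_z^b$ gives an operator $\sT$, which preserves degrees and acts on series. Let $\bar\sT$ be the same operator in the variable $\bar z$, with $\hbar$ replaced by $-\hbar$. From $\sT e^{tz}=(1+\hbar t)^{z/\hbar-1/2}$ we get
\begin{equation}\label{eq:falling}
\sT z^a=\prod_{s=1}^a\bigl(z-(s-\tfrac12)\hbar\bigr),\qquad
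\bar\sT\bar z^b=\prod_{s=1}^b\bigl(\bar z+(s-\tfrac12)\hbar\bigr).
\end{equation}
We record three consequences.

$1^o$ For a polynomial $R(z,\bar z)$ one has, by checking on monomials,
\begin{equation}\label{eq:newton}
e^{(z-\bar z)/\hbar}R=\sum_{a,b\geq0}(\sT\bar\sT R)\bigl(\hbar(a+\tfrac12),-\hbar(b+\tfrac12)\bigr)\frac{z^a(-\bar z)^b}{\hbar^{a+b}\,a!\,b!}.
\end{equation}

$2^o$ Put $\sX=z+\hbar(z\partial_z+\frac12)$ and $\bar\sX=\bar z-\hbar(\bar z\partial_{\bar z}+\frac12)$. Then
\begin{equation}\label{eq:intertwine}
\sT\,\sX=z\,\sT,\qquad\bar\sT\,\bar\sX=\bar z\,\bar\sT .
\end{equation}
Indeed, these hold on monomials by (\ref{eq:falling}). At each order in $\hbar$ both sides are differential operators, and a differential operator is determined by its values on polynomials.

$3^o$ By Euler's identity, $(\sX-\bar\sX)(z-\bar z)^{-1}=1$. Applying $\sT\bar\sT$ and using (\ref{eq:intertwine}), we find
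\begin{equation}\label{eq:fixed}
\sT\bar\sT\,\frac1{z-\bar z}=\frac1{z-\bar z}.
\end{equation}

We denote by $\sT_I$ the product over $i\in I$ of the operators $\sT\bar\sT$ acting in $(z_i,\bar z_i)$.
\end{notation-and-remark}

The next proposition is related to the determinantal formulas for Frobenius--Schur functions in \cite{ORV}. It is also an algebraic counterpart of the transformation of Baker--Akhiezer kernels in \cite{ABDKS2}.

\begin{proposition}\label{prop:kernel}
For every $H\in\Lambda$ one has $K_I[U_1H]=\sT_IK_I[H]$.
\end{proposition}

\begin{proof}
Take $I=[n]$. It suffices to treat $H=\exp(\sum_kt_kp_k)$, coefficientwise in the indeterminates $t_k$. Put $\xi(z)=\sum_kt_kz^k$ and
\[
R(z,\bar z)=\frac{e^{\xi(z/\hbar)-\xi(\bar z/\hbar)}-1}{z-\bar z}.
\]
The coefficients of $R$ are polynomials in $z,\bar z,\hbar^{-1}$, and $K_I[H]$ is the determinant with entries $(z_i-\bar z_j)^{-1}+R(z_i,\bar z_j)$. In each term of this determinant the factors depend on disjoint variables. So (\ref{eq:fixed}) gives
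\begin{equation}\label{eq:TK}
\sT_IK_I[H]=\det\Bigl(\frac1{z_i-\bar z_j}+(\sT\bar\sT R)(z_i,\bar z_j)\Bigr)_{i,j}.
\end{equation}
Both sides of the required identity are thus homogeneous of degree $-n$ and are Laurent polynomials in $\hbar$. We may therefore put $\hbar=1$.

Let $s_\lambda[t]$ be the value of the Schur function $s_\lambda$ at $p_k=kt_k+\delta_{k,1}$. The Cauchy identity reads $e^{p_1}H=\sum_\lambda s_\lambda[t]\,s_\lambda$. For $\alpha=1$, the functional $\eta_\lambda$ takes the coefficient of $s_\lambda$ and multiplies it by $|\lambda|!/\dim\lambda=1/s_\lambda[0]$. Hence (\ref{eq:eta}) gives
\begin{equation}\label{eq:ratio}
(U_1H)(\lambda)=s_\lambda[t]/s_\lambda[0].
\end{equation}
The generating series of hook Schur functions \cite[I.3, Examples 9 and 14]{Mac} is
\[
\sum_{a,b\geq0}s_{(a|b)}[t]\,z^a(-\bar z)^b=\frac{e^{z-\bar z}e^{\xi(z)-\xi(\bar z)}-1}{z-\bar z}
=\frac{e^{z-\bar z}-1}{z-\bar z}+e^{z-\bar z}R .
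\]
By (\ref{eq:newton}), this means that
\[
a!\,b!\,s_{(a|b)}[t]=\frac1{a+b+1}+(\sT\bar\sT R)(a+\tfrac12,-b-\tfrac12).
\]

Now let $\lambda=(a_1,\ldots,a_n\mid b_1,\ldots,b_n)$ in Frobenius notation, and evaluate (\ref{eq:TK}) at $z_i=a_i+\frac12$, $\bar z_i=-b_i-\frac12$. By Giambelli's formula $s_\lambda=\det(s_{(a_i|b_j)})$, the value is $s_\lambda[t]\prod_ia_i!\,b_i!$. At $t=0$ it is the value of the Cauchy determinant. So, by (\ref{eq:ratio}), the value of (\ref{eq:TK}) is the Cauchy determinant times $(U_1H)(\lambda)$.

The $i$-th diagonal hook of $\lambda$ has contents $-b_i,\ldots,a_i$, so (\ref{eq:Pk}) telescopes to $p_k=\sum_i(z_i^k-\bar z_i^k)$. Thus $\sT_IK_I[H]$ and $K_I[U_1H]$ agree at the chosen point. Such points are Zariski dense in $\bC^{2n}$, and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:R}
Let $f\in\cG$ and $l=\cL f$. Then $R^l_n=\sT_{[n]}R_n^{f-\delta}$ for every $n\geq1$.
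\end{corollary}

\begin{proof}
We have $Z_l=U_1Z_{f-\delta}$, so $K_I[Z_l]=\sT_IK_I[Z_{f-\delta}]$ for all $I$. The operators $\sT_I$ factor over the blocks of any partition of $I$. Hence the same relation holds between the connected parts. For $n=1$ we also use (\ref{eq:fixed}).
\end{proof}

\section{Closed formulas for the transform and for its inverse}

\subsection{Statement of the formulas.}

\begin{notation}\label{not:main}
$1^o$ For $f\in\cG$ and $l=\cL f$, we put
\[
M_{g,n}(x)=\sum_{k_1,\ldots,k_n\geq1}f_\kk^{[g]}\prod_ix_i^{k_i},\qquad
L_{g,n}(y)=\sum_{k_1,\ldots,k_n\geq1}l_\kk^{[g]}\prod_iy_i^{k_i-1},
\]
adding a superscript $f$ when needed. As before $m=M_{0,1}=x+O(x^2)$, and $\chi$ is its inverse under composition.

$2^o$ Let $\varsigma(t)=e^{t/2}-e^{-t/2}$, and let $\Ber_j$ be the Bernoulli polynomials. Thus $t/\varsigma(t)=\sum_j\Ber_j(\frac12)t^j/j!$. For $g>0$ put $c_g=\Ber_{2g}(\frac12)/(2g)$. We define $\widetilde M_{0,2}$ and $\widetilde L_{0,2}$ by (\ref{eq:tildes}), and we set $\widetilde L_{g,1}=L_{g,1}+c_gy^{-2g}$ for $g>0$. In all other cases the tilde has no effect.

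$3^o$ We put
\[
\Theta(y,v)=\exp\sum_{j\geq1}\frac{\Ber_{2j+1}(\frac{1+v}2)}{j(2j+1)}\Bigl(\frac\hbar y\Bigr)^{2j}.
\]
The exponent is odd in $v$. By the formula for sums of powers, for integers $k\geq0$ one has
\begin{equation}\label{eq:Theta}
y^k\,\Theta(y,-k)=\frac{y^k}{\Theta(y,k)}=\prod_{s=1}^k\Bigl(y+\hbar\bigl(s-\tfrac{k+1}2\bigr)\Bigr).
\end{equation}

$4^o$ With sums over the connected hypergraphs on $[n]$, we define
\begin{align*}
\Phi_n(x;u)&=\prod_{i=1}^n\frac{\exp(e^f_i-u_im(x_i))}{x_i\,\varsigma(\hbar u_i)}\ \sum_\Gamma\prod_{J\in\Gamma}q^f_J,\\
\Psi_n(y;v)&=\prod_{i=1}^n\frac{\Theta(y_i,v_i)\exp(e^l_i-v_iL_{0,1}(y_i))}{\hbar v_i}\ \sum_\Gamma\prod_{J\in\Gamma}q^l_J .
\end{align*}
In $\Phi_n$ we substitute $(z_i,\bar z_i)=(x_ie^{\hbar u_i/2},x_ie^{-\hbar u_i/2})$. In $\Psi_n$ we substitute $(z_i,\bar z_i)=(y_i+\hbar v_i/2,\,y_i-\hbar v_i/2)$.
\end{notation}

\begin{remark}\label{rem:finite}
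After either substitution, the term indexed by $r$ in (\ref{eq:eJ}) is $O(\hbar^{2r-2})$. The only terms of order $\hbar^0$ are $u_im(x_i)$ and $v_iL_{0,1}(y_i)$, and these have been subtracted. So each coefficient of $\Phi_n$ with respect to $\hbar$ is a polynomial in the $u_i$, $x_i^{\pm1}$, $(x_i-x_j)^{-1}$, and in finitely many derivatives of the $M_{g,r}$, with arguments among $x_1,\ldots,x_n$. The one exception is a term $1/(\hbar ux)$ in $\Phi_1$. The same holds for $\Psi_n$, with the exceptional term $1/(\hbar v)$. In particular, the sums in the next theorem are finite.
\end{remark}

\begin{theorem}\label{thm:main}
The series $L_{g,n}$ satisfy $L_{g,n}^{f\circledast h}=L^f_{g,n}+L^h_{g,n}$ for all $f,h\in\cG$. One has $L_{0,1}(y)=\log(y/\chi(y))$, and for $(g,n)\neq(0,1)$:
\begin{align}
\widetilde L_{g,n}(y)&=\sum_{r_1,\ldots,r_n\geq0}\prod_i(-\partial_{y_i})^{r_i}
\Bigl(\prod_i\chi'(y_i)\cdot[\hbar^{2g-2+n}u^r]\,\Phi_n(\chi(y);u)\Bigr),\label{eq:main}\\
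\widetilde M_{g,n}(x)&=\sum_{r_1,\ldots,r_n\geq0}\prod_i(x_i\partial_{x_i})^{r_i}
\Bigl(\prod_ix_im'(x_i)\cdot[\hbar^{2g-2+n}v^r]\,\Psi_n(m(x);v)\Bigr).\label{eq:maininv}
\end{align}
Here $u^r=\prod_iu_i^{r_i}$, and $\chi,m$ are applied to each variable.
\end{theorem}

\subsection{Restriction to the diagonal.}

$\ $

\noindent
For series which are polynomial in $u$, respectively $v$, at each degree and each order in $\hbar$, we put
\[
\sO\Phi=\sum_{r\geq0}(-\partial_y)^r[u^r]\Phi(y,u),\qquad
\sO^\vee\Psi=\sum_{r\geq0}(x\partial_x)^r[v^r]\Psi(x,v).
\]
When $\Psi$ is expanded in powers of $x$, the second definition says that
\begin{equation}\label{eq:Ovee}
[x^k]\,\sO^\vee\Psi=[w^k]\,\Psi(w,k),\qquad k\in\mathbb Z.
\end{equation}

\begin{lemma}\label{lem:restrict}
Put $E(y,u)=\exp(y\,\varsigma(\hbar u)/\hbar-uy)$. For every rational function $R(z,\bar z)$ with no pole along $z=\bar z$, one has
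\begin{align}
(\sT\bar\sT R)(y,y)&=\sO\bigl(E(y,u)\,R(ye^{\hbar u/2},ye^{-\hbar u/2})\bigr),\label{eq:res1}\\
x\,R(x,x)&=\sO^\vee\bigl(x\,\Theta(x,v)\,(\sT\bar\sT R)(x+\tfrac{\hbar v}2,x-\tfrac{\hbar v}2)\bigr).\label{eq:res2}
\end{align}
The function $R$ may depend on further variables.
\end{lemma}

\begin{proof}
At each order in $\hbar$, every side is a finite linear combination of derivatives of $R$ restricted to the diagonal, with coefficients independent of $R$. It therefore suffices to consider polynomials $R$.

{\em Proof of (\ref{eq:res1}).} Denote the argument of $\sO$ by $\Phi_R$. Differentiation gives
\[
(y+\partial_u)\Phi_R=\tfrac12\Phi_{(\sX+\bar\sX)R},\qquad
\hbar\,(u+\partial_y)(y\Phi_R)=\Phi_{(\sX-\bar\sX)R}.
\]
On the other hand, the Leibniz rule gives $\sO(y+\partial_u)=y\,\sO$, and clearly $\sO(u+\partial_y)=0$. Hence $\sO\Phi_{\sX R}=\sO\Phi_{\bar\sX R}=y\,\sO\Phi_R$. By (\ref{eq:intertwine}), the left-hand side of (\ref{eq:res1}) obeys the same two rules. The polynomials $\sX^a\bar\sX^b1$ form a basis over $\bC[\hbar]$, so it remains to check that $\sO E=1$. This holds because the coefficient of $y^j$ in $E$ is divisible by $u^{3j}$, and $\partial_y^{3j}y^j=0$ for $j\geq1$.

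{\em Proof of (\ref{eq:res2}).} Put $Q=\sT\bar\sT R$. By (\ref{eq:Ovee}), the coefficient of $x^k$ on the right is the coefficient of $w^{-1}$ in
\begin{equation}\label{eq:ratfun}
w^{-k}\,\Theta(w,k)\,Q(w+\tfrac{\hbar k}2,w-\tfrac{\hbar k}2).
\end{equation}
If $k\leq0$, this is a polynomial by (\ref{eq:Theta}), and the coefficient is $0$. If $k\geq1$, then (\ref{eq:ratfun}) is the expansion at infinity of a rational function. Its poles are at most simple and lie at $w=\hbar(a-b)/2$, where $a,b\geq0$ and $a+b+1=k$. The coefficient of $w^{-1}$ is the sum of the residues, namely
\[
\sum_{a+b+1=k}\frac{(-1)^b\,Q\bigl(\hbar(a+\frac12),-\hbar(b+\frac12)\bigr)}{\hbar^{a+b}\,a!\,b!}.
\]
Putting $z=\bar z=x$ in (\ref{eq:newton}) shows that this equals $[x^k]\,xR(x,x)$.
\end{proof}

\begin{lemma}[Lagrange inversion]\label{lem:lagrange}
Put $L(y)=\log(y/\chi(y))$. For a series $C$ which does not involve $u,v$, but may involve further variables, one has
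\begin{equation}\label{eq:lagrange}
\sO\bigl(e^{u(m(y)-y)}C(y)\bigr)=\chi'(y)\,C(\chi(y)),\quad
\sO^\vee\bigl(x\,e^{vL(x)}C(x)\bigr)=xm'(x)\,C(m(x)).
\end{equation}
\end{lemma}

\begin{proof}
Substitutions are expanded by Taylor's formula. For each $j$, the part of either side which raises the degree of $C$ by $j$ is then a differential operator. So we may assume that $C$ is a polynomial. For $k\in\mathbb Z$, integration by parts and a change of variable in formal residues give
\[
\Res\,y^k\,\sO\bigl(e^{u(m-y)}C\bigr)dy=\Res\,m(y)^kC(y)\,dy=\Res\,y^k\chi'(y)C(\chi(y))\,dy .
\]
This is the first identity. By (\ref{eq:Ovee}), the coefficient of $x^k$ on the left of the second identity is
\[
\Res\,\chi(w)^{-k}C(w)\,dw=\Res\,x^{-k}m'(x)C(m(x))\,dx ,
\]
as required.
\end{proof}

\begin{ad-hoc}
{\bf Proof of Theorem \ref{thm:main}.} Additivity is Theorem \ref{thm:iso} for $\alpha=1$. We prove the formulas in three steps.

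\medskip

\noindent{\em Step 1. Formula (\ref{eq:main}) for $n\geq2$.}
Restrict the identity of Corollary \ref{cor:R} to $z=\bar z=y$. By (\ref{eq:diag}), its left-hand side becomes $\sum_g\hbar^{2g-2+n}\widetilde L_{g,n}(y)$. On the right-hand side we apply (\ref{eq:res1}) in each pair of variables. Observe that $e^f_i=e_i^{f-\delta}+\ee_i/\hbar$, while $q^f_J=q_J^{f-\delta}$. So (\ref{eq:hyper}) gives
\begin{equation}\label{eq:step1}
\prod_iE(y_i,u_i)\cdot K^c_{[n]}[Z_{f-\delta}](ye^{\hbar u/2},ye^{-\hbar u/2})=\prod_ie^{u_i(m(y_i)-y_i)}\cdot\Phi_n(y;u).
\end{equation}
Expand $\Phi_n$ in powers of $\hbar$ and $u$, and use $\sO(u^r\,\cdot\,)=(-\partial_y)^r\sO(\,\cdot\,)$. Lemma \ref{lem:lagrange}, applied in each variable, then yields (\ref{eq:main}).

\medskip

\noindent{\em Step 2. The series $L_{g,1}$.}
Write $\Phi_1=1/(\hbar uy)+\Phi^+$ and $E/(y\varsigma(\hbar u))=1/(\hbar uy)+E^+$. Neither $\Phi^+$ nor $E^+$ has negative powers of $u$ or of $\hbar$. Equation (\ref{eq:step1}) also holds for $n=1$. Taking into account the term subtracted in the definition of $R_1^{f-\delta}$, we obtain
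\[
\sum_g\hbar^{2g-1}L_{g,1}(y)=\frac1\hbar\,\sO\Bigl(\frac{e^{u(m-y)}-1}{uy}\Bigr)+\sO\bigl(e^{u(m-y)}\Phi^+\bigr)-\sO E^+ .
\]
The first term on the right is $L_{0,1}/\hbar$. By Lemma \ref{lem:lagrange} with $C=1/y$, we get $-L_{0,1}'=\chi'/\chi-1/y$. Since $L_{0,1}(0)=0$, it follows that $L_{0,1}=L$. By the same lemma, the second term gives the right-hand side of (\ref{eq:main}).

For the third term, expand $E$ in powers of $y$. For $j\geq1$ the coefficient of $y^{j-1}$ in $E^+$ is divisible by $u^{3j-1}$, so this part is annihilated by $\sO$. What remains is
\[
\sO E^+=\sum_{j\geq1}\frac{\Ber_j(\frac12)}{j!}\,\hbar^{j-1}(-\partial_y)^{j-1}\frac1y=\sum_{g>0}\hbar^{2g-1}c_g\,y^{-2g}.
\]
This proves (\ref{eq:main}) for $n=1$.

\medskip

\noindent{\em Step 3. Formula (\ref{eq:maininv}).}
Apply (\ref{eq:res2}) to $R_n^{f-\delta}$ in each pair of variables, and use Corollary \ref{cor:R}. For $n\geq2$, Lemma \ref{lem:connected} turns the result into
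\[
\sum_g\hbar^{2g-2+n}\widetilde M_{g,n}(x)=\sO^\vee_1\cdots\sO^\vee_n\Bigl(\prod_ix_ie^{v_iL(x_i)}\cdot\Psi_n(x;v)\Bigr).
\]
The second identity of Lemma \ref{lem:lagrange} then gives (\ref{eq:maininv}).

For $n=1$, write $\Psi_1=1/(\hbar v)+\Psi^+$. We find that $\sum_g\hbar^{2g-1}M_{g,1}(x)-x/\hbar$ equals
\[
\frac1\hbar\,\sO^\vee\Bigl(x\,\frac{e^{vL}-1}v\Bigr)+\sO^\vee\bigl(xe^{vL}\Psi^+\bigr)-\frac1\hbar\,\sO^\vee\Bigl(x\,\frac{\Theta-1}v\Bigr).
\]
The first term has no constant coefficient, and $x\partial_x$ sends it to $(xm'-x)/\hbar$. So it equals $(m-x)/\hbar$. The second term gives the right-hand side of (\ref{eq:maininv}). The third term involves only powers $x^k$ with $k\leq-1$. By (\ref{eq:Ovee}), their coefficients are multiples of $[w^{-1}]\,w^{-k}\Theta(w,k)$, which vanishes by (\ref{eq:Theta}). \hfill$\square$
\end{ad-hoc}

\subsection{Genus zero, and the first cases.}

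\begin{corollary}\label{cor:genus0}
Formulas (\ref{eq:L01}) and (\ref{eq:tree}) define an isomorphism from $(\cG_0,*)$ onto the additive group of sequences $(L_{0,n})_{n\geq1}$ of symmetric power series with $L_{0,1}(0)=0$. Its inverse is given by $\chi(y)=ye^{-L_{0,1}(y)}$ and (\ref{eq:treeinv}).
\end{corollary}

\begin{proof}
The isomorphism is Theorem \ref{thm:iso} taken modulo $\hbar$, so we only have to identify the formulas. In $\Phi_n$ we have $\ee_i=\hbar u_ix_i+O(\hbar^3)$, and therefore
\[
q^f_J=\hbar^{2|J|-2}\,\widetilde M_{0,|J|}(x_j:j\in J)\prod_{i\in J}u_i+O(\hbar^{2|J|-1}).
\]
The factor attached to $i$ is $(1+O(\hbar))/(\hbar u_ix_i)$. So for $n\geq2$ only hypertrees contribute to $[\hbar^{n-2}]\Phi_n$. The contribution of $\Gamma$ is $\prod_iu_i^{d_i-1}x_i^{-1}\prod_{J\in\Gamma}\widetilde M_{0,|J|}$, and (\ref{eq:main}) becomes (\ref{eq:tree}). The same argument with $\ee_i=\hbar v_i$ turns (\ref{eq:maininv}) into (\ref{eq:treeinv}).
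\end{proof}

\begin{example}\label{ex:low}
Put $\omega=\chi/\chi'$ and $\chi_i=\chi(y_i)$. In orders two and three we get
\begin{align}
\widetilde L_{0,2}(y_1,y_2)&=\frac{\widetilde M_{0,2}(\chi_1,\chi_2)}{\omega(y_1)\omega(y_2)},\label{eq:L02}\\
L_{0,3}(y_1,y_2,y_3)&=\frac{M_{0,3}(\chi_1,\chi_2,\chi_3)}{\omega(y_1)\omega(y_2)\omega(y_3)}-\mathcal Y(\omega,\widetilde L_{0,2}),\label{eq:L03}
\end{align}
where $\mathcal Y(\omega,b)$ is the sum of $\partial_{y_1}\bigl(\omega(y_1)b(y_1,y_2)b(y_1,y_3)\bigr)$ over the three cyclic permutations of the variables. If $f$ has no terms of half-integer genus, then
\[
L_{1,1}=\frac{M_{1,1}(\chi)}{\omega}-\partial_y\Bigl(\frac{12M_{0,2}(\chi,\chi)-1}{24\,\omega}\Bigr)+\frac{\omega'''}{24}+\frac1{24y^2}.
\]
\end{example}

\begin{example}\label{ex:zeta}
The formula for $J_\lambda(1^N)$ in \cite[VI.10]{Mac} is equivalent to
\begin{equation}\label{eq:zetahat}
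\widehat\zeta(\lambda)=\prod_{(i,j)\in\lambda}\Bigl(1+\hbar\bigl(\alpha^{1/2}(j-1)-\alpha^{-1/2}(i-1)\bigr)\Bigr).
\end{equation}
For $\alpha=1$ we thus have $\log\widehat\zeta(\lambda)=\sum_\square\log(1+\hbar c(\square))$. On the other hand, suppose that $l\in\fM$ vanishes in the orders $n\geq2$. Then $\log Z_l(\lambda)$ is the sum over the boxes of the mean value of $\sum_g\hbar^{2g}L_{g,1}$ on the interval of length $\hbar$ centred at $\hbar c(\square)$. Taking this mean value is the operator $\varsigma(\hbar\partial_y)/(\hbar\partial_y)$. By inverting it and using (\ref{eq:hatZ}), we obtain
\begin{equation}\label{eq:Lzeta}
L^\zeta_{0,1}=\log(1+y),\qquad L^\zeta_{g,1}=-\frac{c_g}{(1+y)^{2g}}\ \ (g>0),\qquad L^\zeta_{g,n}=0\ \ (n\geq2).
\end{equation}
\end{example}

\section{An application: products of free variables and of random matrices}

\subsection{Variables which are free of all orders.}

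\begin{corollary}\label{cor:free}
Let $a,b$ be free of all orders, with $\varphi^a_1=\varphi^b_1=1$. For every $n\geq2$, formula (\ref{eq:tree}) gives the same series $L^a_{0,n}$ whether it is applied to $\varphi^a$ or to $\kappa^a$, and
\[
L^{ab}_{0,n}=L^a_{0,n}+L^b_{0,n}.
\]
Together with $S_{ab}=S_aS_b$ and (\ref{eq:treeinv}), this gives the moments and the free cumulants of $ab$ in all orders.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:genus0} to $\varphi^a=\kappa^a*\zeta$ and to $\kappa^{ab}=\kappa^a*\kappa^b$, and use (\ref{eq:Lzeta}).
\end{proof}

\begin{remark}
$1^o$ The right-hand side of (\ref{eq:tree}) does not change when $a$ is multiplied by a non-zero scalar. So it is enough to assume that $a$ and $b$ have non-zero means, which is the usual hypothesis for the $S$-transform.

$2^o$ For non-zero means, the case $n=2$ agrees with the main theorem of \cite{ALS}. Indeed, let $s,t,x$ be the series $\chi(y)$ for $\kappa^a,\kappa^b,\kappa^{ab}$, so that $st=xy$. By (\ref{eq:L02}), the form $M_{0,2}\,d\log x_1\,d\log x_2$ for $\kappa^{ab}$ equals the sum of the corresponding forms for $\kappa^a$ and $\kappa^b$, plus
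\[
d_1d_2\log\frac{(s_1-s_2)(t_1-t_2)}{(x_1-x_2)(y_1-y_2)}.
\]
This becomes the logarithmic term of \cite{ALS} by means of the identity
\[
(x_1-x_2)(y_1-y_2)=(s_1-s_2)(t_1-t_2)-x_1x_2\Bigl(\frac{s_1}{x_1}-\frac{s_2}{x_2}\Bigr)\Bigl(\frac{t_1}{x_1}-\frac{t_2}{x_2}\Bigr).
\]
\end{remark}

\begin{example}
Let $a_1,\ldots,a_r$ be free of all orders, with mean $1$ and with vanishing moments in the orders $n\geq2$. They model deterministic matrices conjugated by independent Haar unitaries. Let $\chi_j$ be the inverse of the moment series of $a_j$, and put
\[
\omega_j=\frac{\chi_j}{\chi_j'},\qquad b_j=\frac{\chi_j'(y_1)\chi_j'(y_2)}{(\chi_j(y_1)-\chi_j(y_2))^2},\qquad b=\sum_{j=1}^rb_j-\frac{r-1}{(y_1-y_2)^2}.
\]
The product $a_1\cdots a_r$ has $\chi=(1+1/y)^{r-1}\prod_j\chi_j$ and $\widetilde L_{0,2}=b$. By (\ref{eq:L03}), and with $\omega=\chi/\chi'$, its third order moments are given by
\[
M_{0,3}\bigl(\chi(y_1),\chi(y_2),\chi(y_3)\bigr)=\omega(y_1)\omega(y_2)\omega(y_3)\Bigl(\mathcal Y(\omega,b)-\sum_{j=1}^r\mathcal Y(\omega_j,b_j)\Bigr).
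\]
\end{example}

\subsection{Real, complex and quaternionic matrices.}

\begin{notation}
Let $\beta=1,2$ or $4$, and put $\alpha=2/\beta$. We consider $N\times N$ matrices over the real numbers, the complex numbers or the quaternions, respectively, and $\Tr$ denotes the real part of the trace. For a random matrix $A$ whose entries have moments of all orders, we put
\[
\varphi^A_\kk=\alpha^{1-n}N^{n-2}\,\mathrm{cum}_n\bigl(\Tr A^{k_1},\ldots,\Tr A^{k_n}\bigr),
\]
where $\mathrm{cum}_n$ is the classical cumulant. Let $A_N,B_N$ be independent self-adjoint matrices of this kind. We assume that the law of $B_N$ is invariant under conjugation by $O(N)$, $U(N)$ or $Sp(N)$, respectively.
\end{notation}

\begin{theorem}\label{thm:matrices}
$1^o$ Suppose that $\varphi^{A_N}\to f$ and $\varphi^{B_N}\to h$ entrywise. Then $\varphi^{A_NB_N}$ converges entrywise to $e=f*h*\zeta^{-1}$, for each $\beta\in\{1,2,4\}$. If $f_1=h_1=1$, then
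\[
L^e_{0,n}=L^f_{0,n}+L^h_{0,n}-\delta_{n,1}\log(1+y),\qquad\forall\,n\geq1 .
\]

$2^o$ Let $\beta=2$, and suppose that $\varphi^{A_N},\varphi^{B_N}$ have asymptotic expansions $f,h\in\cG$ in powers of $\hbar=1/N$. Then $\varphi^{A_NB_N}$ has an asymptotic expansion $e\in\cG$, and
\[
L^e_{g,n}=L^f_{g,n}+L^h_{g,n}-L^\zeta_{g,n},\qquad\forall\,g,n .
\]
\end{theorem}

\begin{proof}
Write $J_\lambda(A)$ for the value of $J_\lambda$ at $p_k=\Tr A^k$. The zonal polynomials of the three kinds satisfy
\[
\int J_\lambda(AUBU^*)\,dU=\frac{J_\lambda(A)J_\lambda(B)}{J_\lambda(I_N)},\qquad|\lambda|\leq N,
\]
where $dU$ is the Haar measure; see \cite[Chapter VII]{Mac} or \cite[Chapter XI]{FK}. Both sides are polynomial in $A$ and $B$, so the identity holds for all self-adjoint matrices.

Now give $\hbar$ the value $\sqrt\alpha/N$. If $\pi\in S_d$ has $\ell$ cycles, the classical moment-cumulant formula gives $F_{\varphi^A}(\pi)=\alpha^{(d-\ell)/2}N^{-d}\,\mathbb E\,p_\pi(A)$. Hence
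\[
\widehat{\varphi^A}(\lambda)=N^{-d}\,\mathbb E\,J_\lambda(A).
\]
Since $\varphi^{I_N}=\zeta$, independence and invariance imply that
\[
\widehat{\varphi^{A_NB_N}}(\lambda)=\widehat{\varphi^{A_N}}(\lambda)\,\widehat{\varphi^{B_N}}(\lambda)\,/\,\widehat\zeta(\lambda),\qquad|\lambda|\leq N.
\]

Let $\nu$ be the inverse of $\zeta$ in $(\cG,\circledast_\alpha)$, so that $\widehat\nu=1/\widehat\zeta$. By (\ref{eq:zetahat}), its entries are rational functions of $\hbar$. By Theorem \ref{thm:iso} they are regular at $\hbar=0$, where their values form the inverse $\zeta^{-1}$ in $(\cG_0,*)$. We have shown that, for $N\geq|\kk|$,
\[
\varphi^{A_NB_N}_\kk=\bigl(\varphi^{A_N}\circledast_\alpha\varphi^{B_N}\circledast_\alpha\nu\bigr)_\kk\Big|_{\hbar=\sqrt\alpha/N}.
\]
By Corollary \ref{cor:poly}, the right-hand side is a fixed polynomial in $\hbar$ and in finitely many entries of the three families, and at $\hbar=0$ this polynomial is their convolution under $*$. We may therefore pass to the limit in $1^o$, and substitute asymptotic expansions in $2^o$. The formulas for the transforms follow from Theorem \ref{thm:main} and (\ref{eq:Lzeta}).
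\end{proof}

For $\beta=2$, the existence of the limit and of the expansion in Theorem \ref{thm:matrices} is known from \cite{CMSS,BCGLS}. What the theorem adds in that case is their computation, through (\ref{eq:main}) and (\ref{eq:maininv}).

\end{document}
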